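\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\Sph}{\mathbb S}
\newcommand{\V}{\mathcal V}
\newcommand{\HH}{\mathcal H}
\newcommand{\X}{\mathcal X}
\newcommand{\Sch}{{\rm Sch}}
\newcommand{\rk}{{\rm rk}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title{Asymptotic manifolds and negative $K$-theory in differential geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract} Let $M$ be a smooth manifold of dimension $d$ and let $2\leq n\leq d+1$. We prove that the map from $K_{-n}$ of smooth functions on $M$ to $K_{-n}$ of continuous functions has a kernel of rank $2^{\aleph_0}$. We deduce that $K_{-n}(C^\infty(-))$, $n\geq0$, is homotopy invariant on compact manifolds exactly when $n\leq 1$, that Weibel's dimension bound fails for every manifold of positive dimension, and that the Quillen--Suslin--Swan theorem on projective modules over Laurent polynomials is false with one smooth parameter.
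\end{abstract}

\section*{Introduction}

Negative $K$-groups describe projective modules over Laurent polynomials: $K_{-n}(R)$ is a natural direct summand of $K_0(R[T_1^{\pm1},\ldots,T_n^{\pm1}])$ (\cite{Ba68} Ch.\@ XII). If $R$ is a field, all finitely generated projective modules over this ring are free, by Swan's extension \cite{Sw78} of the Quillen--Suslin theorem. Rosenberg \cite{Ro90}, \cite{Ro97} proposed that this rigidity persists when the coefficients depend on a parameter, so that the negative $K$-groups of the ring $C^0(X)$ of continuous functions on a compact space are homotopy invariants of $X$.

For complex valued functions this was proved by Corti\~nas and Thom \cite{CT12}, after Friedlander and Walker \cite{FW01} had treated discs. The real case is due to Aoki \cite{Ao24a}, who shows that
	\begin{equation}\label{Continuous}K_{-n}(C^0(X))\cong ko^n(X),\quad n\geq0.\end{equation}
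In particular these groups vanish on a compact manifold of dimension $<n$. This is the bound that Weibel conjectured for Noetherian schemes, where it is proved in \cite{KST18}. Real analytic functions are understood as well: on a compact manifold they form a regular Noetherian ring, which has no negative $K$-theory.

Smooth functions lie between these two cases. One might expect that smoothing reduces them to continuous functions, as it does for $K_0$. But an isomorphism of modules over Laurent polynomials is a solution of a singular system of algebraic equations, and smoothing destroys such solutions. To our knowledge it has not been known even whether $K_{-2}(C^\infty([0,1]))$ vanishes.

\smallskip

Here we settle the smooth version of Rosenberg's problem. For every manifold $M$ we show that
	\begin{equation*}{\rm Ker}\big(K_{-n}(C^\infty(M))\longrightarrow K_{-n}(C^0(M))\big)\ \text{ has rank }2^{\aleph_0}\ \text{ if }\ 2\leq n\leq\dim M+1\end{equation*}
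(Thm.\@ \ref{Main}). \emph{Homotopy invariance holds for $K_0$ and $K_{-1}$, and fails in every lower degree} (Thm.\@ \ref{Homotopy}). The value $n=\dim M+1$ is beyond Weibel's bound. For $M=[0,1]$ it gives a smooth family of projective modules over $\R[T_1^{\pm1},T_2^{\pm1}]$ that has a continuous basis and no smooth one (Thm.\@ \ref{Modules}).

The closest earlier results are in \cite{Ao24b}. There $K_{-1}$ is shown to be homotopy invariant for all Banach rings, while holomorphic functions on singular varieties are used to show that a related continuity property fails in lower degrees. Non-Noetherian rings violating Weibel's bound in terms of Krull dimension are constructed in \cite{Ke26}.

\subsubsection*{Asymptotic manifolds}

Our starting point is an idea of Borisov and Kremnizer \cite{BK18}. They treat the germ of a puncture, and more generally a nested system of open sets, as a space in its own right, which they call an {\it asymptotic manifold}. Such a space may have no ordinary points, only asymptotic ones, and still one can integrate the connection of a gerbe over it. In \cite{BK18} this produces line bundles on Beilinson--Drinfeld Grassmannians. We use the idea, though none of the theorems of that paper, to detect classes in $K$-theory.

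Asymptotic points enter twice. Our classes can be chosen to vanish near each point of a punctured manifold, and we detect them on the germ of the puncture. In addition, the speed at which a function decays along a sequence of points behaves as the order of vanishing in \emph{one more coordinate}. This is why we reach $n=\dim M+1$. The valuation measuring this speed goes back to Robinson \cite{Rob73}.

\subsubsection*{Gerbes and transgression}

An element of $K_{-n}(R)$ determines a class in $H^n(\V(R),\Z)$, where $\V(R)$ is the compact space of valuations on $R$. Thus $K_{-2}$ gives line bundles on $\V(R)$, $K_{-3}$ gives gerbes, and so on. Relations of this kind between negative $K$-theory and dual complexes or Berkovich spaces are well known (\cite{We01}, \cite{KST18}, \cite{Da24}).

Around an asymptotic point we have a family of valuations indexed by $\R^{n-1}$. We arrange that the curvature of our gerbe transgresses to the volume form on a large cube in this family, up to a boundary term. If the class were trivial, the curvature would have a primitive involving finitely many elements of $R$. We know nothing about these elements. However, the logarithm of the valuation of \emph{any} element is Lipschitz on $\R^{n-1}$ with a universal constant. Hence the volume of the cube would be bounded by a fixed multiple of the area of its boundary, which is impossible if the cubes grow as we approach the puncture.

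The last step is the familiar obstruction to bounded primitives of a volume form (cf.\@ \cite{Su76}). The equations that we use are modelled on cusps of Hilbert modular varieties \cite{Hi73}, and the exponents in their solutions on the convex hulls in \cite{BHS94}.

\bigskip

\underline{Plan of the paper:} In Section \ref{SectionRank} we use Brown--Gersten descent to attach a gerbe to a negative $K$-class. Section \ref{SectionAsymptotic} introduces asymptotic manifolds and the extra coordinate. In Section \ref{SectionUniversal} we construct a class $\kappa$ on an explicit affine scheme and compute its curvature. Section \ref{SectionTransgression} contains the transgression estimate, together with points of this scheme that make the cubes large. The main theorems are stated and proved in Section \ref{SectionMain}, where we also apply the method to Fontaine's ring $A_{\rm inf}$. The Appendix deals with $K_{-1}$.

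\medskip

\underline{Conventions:} Manifolds are smooth, Hausdorff, second countable, and may have corners. Functions are real valued unless we say otherwise. Outside the Appendix rings are commutative. We write $K$ for non-connective $K$-theory. It commutes with filtered colimits of rings, satisfies Zariski descent, and has no negative homotopy groups on regular Noetherian rings (\cite{TT90}). Cohomology of compact spaces is sheaf cohomology. Limits of spectra are homotopy limits.

\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Valuations and asymptotic manifolds}

In this section we describe the space on which our gerbes live, and the families of its points over which they will be integrated.

\subsection{Spaces of valuations and Brown--Gersten descent}\label{SectionRank}

\subsubsection{Definition of the space of valuations}

\begin{definition} {\it A valuation} on a ring $R$ is a map $v\colon R\rightarrow[0,\infty]$ with
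	\begin{equation*}v(1)=0,\quad v(0)=\infty,\quad v(fg)=v(f)+v(g),\quad v(f+g)\geq\min(v(f),v(g)).\end{equation*}
We write $|f|=\exp(-v(f))$. The functions $|f|$ identify the set $\V(R)$ of all valuations with a closed subspace of $[0,1]^R$.\end{definition}

This is the Berkovich spectrum of $R$ with the trivial norm (\cite{Be90}). Let $\Sch$ be the category of separated schemes of finite type over $\Z$. For $X\in\Sch$ let $\V(X)$ be the set of pairs consisting of a point of $X$ and a real valuation of its residue field that has a centre on $X$.\footnote{Over a field this is the space $X^\beth$ of \cite{Th07} \S1. Trivial valuations are allowed.} The centre is unique, as $X$ is separated. Hence for open $U,U'\subseteq X$ we have
	\begin{equation}\label{Opens}\V(U\cup U')=\V(U)\cup\V(U'),\quad\V(U\cap U')=\V(U)\cap\V(U').\end{equation}
We have $\V(\Spec R)=\V(R)$. An open immersion of affine schemes gives a continuous injection of compact Hausdorff spaces, i.e.\@ a \emph{closed} embedding. Thus $\V(X)$ is glued from finitely many compact Hausdorff spaces along closed subsets, and is itself compact Hausdorff. It is functorial in $X$, does not see nilpotents, and is non-empty if $X$ is. Both open and closed immersions induce closed embeddings.

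\subsubsection{The gerbe of a negative $K$-class}

We consider the pre-sheaf of spectra $\HH(X):=R\Gamma(\V(X),\Z)$ on $\Sch$, so that $\pi_{-n}\HH(X)=H^n(\V(X),\Z)$. Recall that {\it an abstract blow-up square} is given by a closed subscheme $Z\subseteq X$ and a proper map $\widetilde X\rightarrow X$ that is an isomorphism over $X\setminus Z$. Its fourth corner is $E:=Z\times_X\widetilde X$.

\begin{lemma}\label{Excision} We have $\HH(\emptyset)=0$, and $\HH$ takes Zariski squares and abstract blow-up squares to cartesian squares.\end{lemma}
\begin{proof} For Zariski squares this is (\ref{Opens}) and the Mayer--Vietoris property for a cover by two closed sets. In an abstract blow-up square $\V(E)$ is the pre-image of $\V(Z)$, and
	\begin{equation*}\V(\widetilde X)\setminus\V(E)\longrightarrow\V(X)\setminus\V(Z)\end{equation*}
is bijective by the valuative criterion of properness. Such a map of compact Hausdorff pairs induces an isomorphism on relative cohomology (\cite{Sp66} \S6.6).\end{proof}

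\begin{proposition}\label{Rank} There is a map $\rk\colon K\rightarrow\HH$ of pre-sheaves of spectra on $\Sch$, which on $K_0$ is the rank of a perfect complex. For every ring $R$ and every $n\geq0$ it induces a homomorphism $\rk\colon K_{-n}(R)\rightarrow H^n(\V(R),\Z)$, natural in $R$.\end{proposition}
\begin{proof} We give $\Sch$ the topology generated by the two kinds of squares. By Voevodsky's form of Brown--Gersten descent (\cite{AHW17} Thm.\@ 3.2.5), the properties in Lemma \ref{Excision} say that $\HH$ is a sheaf of spectra.

For $n>0$ the sheafification of $K_{-n}$ is zero. Indeed, it is enough to consider a class on a reduced affine scheme $X$. By \cite{KS17} Prop.\@ 5 it vanishes on some projective birational $\widetilde X\rightarrow X$. Together with a nowhere dense closed subscheme this map is a cover, and we conclude by induction on dimension.

Hence $\tau_{<0}K$ is bounded above and has zero homotopy sheaves, so its sheafification is zero. Therefore the second arrow in
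	\begin{equation*}K\longrightarrow\tau_{\leq0}K\longleftarrow K_0\overset{\rm rank}\longrightarrow\pi_0\HH\longrightarrow\HH\end{equation*}
becomes an equivalence after sheafification. Since $\HH$ is a sheaf, this defines $\rk$. An arbitrary ring $R$ is the filtered union of its finitely generated subrings $R'$, and we pull back along the maps $\V(R)\rightarrow\V(R')$.\end{proof}

\subsection{Asymptotic points}\label{SectionAsymptotic}

\subsubsection{Asymptotic manifolds}

\begin{definition}\label{DefAsymptotic} {\it An asymptotic manifold $\X$ in a manifold $M$} is given by a sequence $U_1\supseteq U_2\supseteq\ldots$ of non-empty open subsets of $M$. Its ring of functions is $C^\infty(\X):=\colim_N C^\infty(U_N)$.\footnote{In \cite{BK18} arbitrary directed systems are allowed, and each set has to contain the closures of the later ones. We use only sequences, and do not need the condition on closures.}\end{definition}

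\begin{example}\label{Examples} The constant sequence gives $M$ itself. Balls shrinking to a point $p$ give the local ring of germs at $p$. Removing $p$ from these balls we obtain {\it the germ of the puncture}, which has no $\R$-points.\end{example}

\subsubsection{Monotone families and the extra coordinate}

From now on we fix $n\geq2$ and put $k:=n-1$. Elements of $\R^n$ are written as $(w_0,\ldots,w_k)$ and are compared coordinatewise.

\begin{definition} {\it A monotone family} on a ring $R$ consists of valuations $v_w$, $w\in\R_{>0}^n$, such that $v_{\lambda w}=\lambda v_w$ for $\lambda>0$, and $v_w\leq v_{w'}$ for $w\leq w'$.\end{definition}

Given $N\in\R$ we will index such a family, up to scaling, by $u\in\R^k$:
	\begin{equation}\label{Weights}w(u):=(5^{-u_0},5^{-u_1},\ldots,5^{-u_k}),\quad u_0:=N-u_1-\ldots-u_k.\end{equation}
The next lemma is our only means of controlling unknown elements of $R$.

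\begin{lemma}\label{Harnack} Let $\{v_w\}$ be a monotone family and $f\in R$. Then $v_{w(u)}(f)$ is identically $0$, or identically $\infty$, or equal to $\exp(h_f(u))$, where $h_f\colon\R^k\rightarrow\R$ is $(\log5)$-Lipschitz in each variable.\end{lemma}
\begin{proof} If $u,u'$ differ by $\delta>0$ in one coordinate, then $w(u)\leq5^\delta w(u')$. Hence $v_{w(u)}(f)\leq5^\delta v_{w(u')}(f)$, and likewise with $u,u'$ exchanged.\end{proof}

Taylor expansion at a point of $\R^n$ gives an obvious monotone family. Using an asymptotic point we can do with $n-1$ variables.

\begin{proposition}\label{Extra} Let $d\geq k$. There are a smooth map $\xi=(\xi_0,\ldots,\xi_k)\colon\R^d\rightarrow\R^n$ with support in the open unit ball, and a monotone family $\{v_w\}$ on the ring of germs at $0\in\R^d$ of complex valued smooth functions, such that for every polynomial $g=\sum_m g_mx^m\in\R[x_0,\ldots,x_k]$
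	\begin{equation}\label{Monomial}v_w(g\circ\xi)=\min\{\langle m,w\rangle\,|\,g_m\neq0\}.\end{equation}\end{proposition}
\begin{proof} Let $t_1,\ldots,t_d$ be the coordinates on $\R^d$, and $p_j:=(2^{-j},0,\ldots,0)$ for $j\geq1$. We choose smooth functions $\chi_j$ equal to $1$ near $p_j$ and supported within distance $2^{-j-2}$ of $p_j$. The supports are disjoint. We put
	\begin{equation*}\xi_0:=\sum_j\delta_j^{\,j}\chi_j,\qquad\xi_i:=\sum_j\delta_j\chi_j\cdot(t_i-t_i(p_j)),\quad1\leq i\leq k,\end{equation*}
where $\delta_j\in(0,\frac12)$ is so small that all the $j$-th terms have $C^j$-norm $\leq2^{-j}$. Then $\xi$ is smooth.

Let $B$ be the ring of bounded complex sequences modulo finitely supported ones. We fix a non-principal ultrafilter on $\mathbb N$ and define, taking the limit along it,
	\begin{equation*}\nu(b):=\lim_j\frac{\log|b_j|}{j\log\delta_j}\in[0,\infty],\quad b=(b_j)\in B.\end{equation*}
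Since the denominator tends to $-\infty$, this is a valuation on $B$ that vanishes on non-zero constants. We have $\nu((\delta_j^{\,j}))=1$ and $\nu((\delta_j))=0$.

Let $f$ be a smooth germ at $0$, and $a\in\Z_{\geq0}^k$ a multi-index for $t_1,\ldots,t_k$. As $p_j\rightarrow0$, the sequence $f_a:=(\partial^af(p_j)/a!)_j$ belongs to $B$. The map $f\mapsto\sum_af_at^a$ is a ring homomorphism into $B[[t_1,\ldots,t_k]]$. We define
	\begin{equation*}v_w(f):=\inf_a\big(w_0\,\nu(f_a)+a_1w_1+\ldots+a_kw_k\big).\end{equation*}
This is homogeneous and monotone in $w$, and it satisfies the inequality for sums and $v_w(ff')\geq v_w(f)+v_w(f')$. If $v_w(f)$ and $v_w(f')$ are finite, each infimum is attained on a finite non-empty set of multi-indices. Let $a$, $a'$ be the lexicographically first elements of these sets. Then $f_af'_{a'}$ is the only term of least valuation in the finite sum expressing $(ff')_{a+a'}$. Hence $v_w(ff')=v_w(f)+v_w(f')$.

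Near $p_j$ the function $g\circ\xi$ is obtained from $g$ by substituting $x_0=\delta_j^{\,j}$ and $x_i=\delta_j(t_i-t_i(p_j))$. Therefore $\nu((g\circ\xi)_a)$ is the least $m_0$ with $g_{(m_0,a)}\neq0$, which gives (\ref{Monomial}).\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Gerbes and transgression}

All our classes will be pulled back from one affine scheme, whose equations force the valuations centred on a certain closed subscheme to lie over a $k$-dimensional torus. We first construct the class on this scheme. Then we show that a pullback is non-zero if monotone families wind arbitrarily far around the torus.

\subsection{The universal class}\label{SectionUniversal}

\subsubsection{The equations}

We put
	\begin{equation*}q:=12n^2,\qquad\Lambda:=(\Z/q)^k,\qquad\varepsilon:=\frac1{2|\Lambda|},\qquad\zeta^x:=\exp(2\pi\sqrt{-1}\,x/q)\ \text{ for }x\in\R.\end{equation*}
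Elements of $\Lambda$ will be called {\it colours}. Two colours $c,c'$ are {\it distant}, if for some $i$ the difference $c_i-c'_i$ is not represented by an integer of absolute value $\leq k$.

\begin{definition} Let $A$ be the ring with generators $f_c$ for $c\in\Lambda$, and $a_{c,c',b}$ for distant $c,c'$ and $b\in\Lambda^3$, subject to the relations
	\begin{equation}\label{Equations}f_cf_{c'}=\sum_{b\in\Lambda^3}a_{c,c',b}\,f_{b_1}f_{b_2}f_{b_3},\quad c,c'\text{ distant}.\end{equation}
We write $Y:=\Spec A$, and $I\leq A$ for the ideal generated by all $f_c$.\end{definition}

We have the map $y=(|f_c|)_{c\in\Lambda}\colon\V(A)\rightarrow\R^\Lambda$. On $\R^\Lambda$ we will use the linear functions
	\begin{equation*}\tau(y):=\sum_cy_c\in\R,\qquad z_i(y):=\sum_cy_c\,\zeta^{c_i}\in\C,\quad1\leq i\leq k.\end{equation*}

\begin{lemma}\label{Angles} Let $\rho\in[0,1]^\Lambda$ and $c\in\Lambda$. Suppose that $\rho_c=1$ and that $\rho_{c'}\leq\varepsilon$ for all $c'$ distant from $c$. Then $|z_i(\rho)|\geq\frac12$, and the angle between $z_i(\rho)$ and $\zeta^{c_i}$ is at most $\frac\pi3$.\end{lemma}
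\begin{proof} In $\zeta^{-c_i}z_i(\rho)$ the terms with colours not distant from $c$ lie in the sector $|\arg|\leq2\pi k/q\leq\frac\pi6$, and one of them equals $1$. So their sum lies in this sector and has modulus $\geq1$. The other terms have total modulus $\leq\frac12$, hence they change the argument by at most $\frac\pi6$.\end{proof}

Let $y$ come from a valuation on $A$, suppose that $0<\tau(y)\leq\varepsilon$, and let $y_c$ be a largest coordinate. For $c'$ distant from $c$ the relations (\ref{Equations}) give $y_cy_{c'}\leq y_c^3$. So Lemma \ref{Angles} applies to $y/y_c$, and we obtain
	\begin{equation}\label{AngleBound}|z_i(y)|\geq\varepsilon\,\tau(y),\qquad\angle\big(z_i(y),\zeta^{c_i}\big)\leq\tfrac\pi3.\end{equation}
In particular $y$ maps $\V(A)$ into the open set
	\begin{equation*}\Omega:=\big\{y\in\R^\Lambda\ \big|\ \tau(y)\notin[\tfrac\varepsilon4,\tfrac\varepsilon2]\ \text{ or }\ z_1(y)\cdots z_k(y)\neq0\big\}.\end{equation*}
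We fix a smooth function $\psi\colon\R\rightarrow[0,1]$ increasing from $0$ to $1$, whose derivative has compact support in $(\frac\varepsilon4,\frac\varepsilon2)$. Then
	\begin{equation*}\omega:=d\psi(\tau)\wedge d\arg z_1\wedge\ldots\wedge d\arg z_k\end{equation*}
is a smooth closed $n$-form on $\Omega$.

\subsubsection{The class and its curvature}

We will use pro-descent for abstract blow-ups (\cite{KST18} Thm.\@ A). For an abstract blow-up square of Noetherian schemes let $Z_j\subseteq X$, $E_j\subseteq\widetilde X$ be the infinitesimal neighbourhoods of $Z$ and $E$. The theorem says that the total fibres of the squares formed by $K(X)$, $K(\widetilde X)$, $K(Z_j)$, $K(E_j)$ have pro-zero homotopy groups. Passing to the limit we get a fibre sequence
	\begin{equation}\label{ProDescent}K(X)\longrightarrow K(\widetilde X)\oplus\lim_jK(Z_j)\longrightarrow\lim_jK(E_j).\end{equation}

\begin{proposition}\label{Universal} There is $\kappa\in K_{-n}(A)$ such that the image of $\rk(\kappa)$ in $H^n(\V(A),\R)$ is $(2\pi)^{-k}\,y^*[\omega]$.\end{proposition}
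\begin{proof} Let $Z:=\Spec A/I$, let $\widetilde Y$ be the blow-up of $Y$ in $I$, and $E$ its exceptional divisor. Let $Y_c\subseteq\widetilde Y$ be the chart on which $f_c$ generates $I\mathcal O_{\widetilde Y}$. The functions $\rho_{c'}:=|f_{c'}/f_c|$ on $\V(Y_c)$ glue to a continuous map $\rho\colon\V(\widetilde Y)\rightarrow[0,1]^\Lambda$, because units have absolute value $1$. On $Y_c$ we can divide (\ref{Equations}) by the non-zero-divisor $f_c^2$. This shows that $\rho_{c'}\leq|f_c|\leq\tau(y)$ on $\V(Y_c)$, for $c'$ distant from $c$.

Let $\T:=(S^1)^k$, and let $B_c\subseteq\T$ be the product of the closed arcs of radius $\frac\pi3$ around the points $\zeta^{c_i}$. By Lemma \ref{Angles} the map
	\begin{equation*}\theta:=\big(z_i(\rho)/|z_i(\rho)|\big)_{1\leq i\leq k}\end{equation*}
is defined and continuous on the part of $\V(\widetilde Y)$ where $\tau(y)\leq\varepsilon$. This part contains $\V(E)$, and $\theta(\V(E\cap Y_c))\subseteq B_c$. Where $\tau(y)>0$ the vectors $\rho$ and $y$ are positively proportional, so there $\theta$ is given by the arguments of $z_i(y)$.

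\smallskip

For a non-empty $\sigma\subseteq\Lambda$ we write $B_\sigma$, $Y_\sigma$ for the corresponding intersections. Let $D$ be the poset of those $\sigma$ with $B_\sigma\neq\emptyset$. The sets $B_c$ cover $\T$ and every non-empty $B_\sigma$ is a product of arcs, so $|D|\simeq\T$. If $\sigma\notin D$, then $\V(E\cap Y_\sigma)$ is empty, and hence so is $E\cap Y_\sigma$. The unit maps from the sphere spectrum $\Sph$, together with Zariski descent, therefore give
	\begin{equation*}\Sph^{|D|}=\lim_{\sigma\in D}\Sph\longrightarrow\lim_j\lim_{\sigma\in D}K(E_j\cap Y_\sigma)\simeq\lim_jK(E_j).\end{equation*}
A map $|D|\rightarrow S^k$ of degree one defines an element of $\pi_{-k}\Sph^{|D|}$. Let $e$ be its image in $\pi_{-k}\lim_jK(E_j)$, and let $\kappa\in K_{-n}(A)$ be the boundary of $e$ in (\ref{ProDescent}).

\smallskip

Now we compute $\rk(\kappa)$, ignoring signs, which can be corrected by changing the sign of $\kappa$. We have $\HH(E_j)=\HH(E)$ and $\rk(1)=1$. So the composite $\Sph^{|D|}\rightarrow\HH(E)$ factors as
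	\begin{equation*}\lim_{\sigma\in D}\Sph\longrightarrow\lim_{\sigma\in D}\Z\overset\simeq\longrightarrow\lim_{\sigma\in D}R\Gamma(B_\sigma,\Z)=R\Gamma(\T,\Z)\overset{\theta^*}\longrightarrow\HH(E).\end{equation*}
Thus $\rk(e)$ is the pullback along $\theta$ of a generator of $H^k(\T,\Z)$. The map $\rk$ takes (\ref{ProDescent}) to the corresponding fibre sequence for $\HH$. Hence $\rk(\kappa)$ is the image of $\rk(e)$ under
	\begin{equation*}H^k(\V(E))\longrightarrow H^n(\V(\widetilde Y),\V(E))\cong H^n(\V(Y),\V(Z))\longrightarrow H^n(\V(Y)).\end{equation*}

Let $\mathsf C$ be the cone obtained from $\T\times[0,\infty)$ by collapsing the part of height $\geq\frac\varepsilon2$. Then $(\theta,\tau(y))$ is a map of pairs $(\V(\widetilde Y),\V(E))\rightarrow(\mathsf C,\T\times0)$, and $H^k(\T)\rightarrow H^n(\mathsf C,\T\times0)$ is an isomorphism. Collapsing also the part of height $\leq\frac\varepsilon4$ we obtain the suspension $\Sigma$ of $\T$. It follows that $\rk(\kappa)$ is the pullback of a generator of $H^n(\Sigma,\Z)$ along the induced map $\V(Y)\rightarrow\Sigma$.

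This map is the composite of $y\colon\V(Y)\rightarrow\Omega$ and $(\arg z_1,\ldots,\arg z_k,\tau)\colon\Omega\rightarrow\Sigma$. Over $\R$ the generator is represented by any compactly supported $n$-form of integral $1$ on $\T\times(\frac\varepsilon4,\frac\varepsilon2)$, and $(2\pi)^{-k}\omega$ is the pullback of such a form.\end{proof}

\subsection{Transgression}\label{SectionTransgression}

\subsubsection{Integration over a monotone family}

\begin{definition}\label{DefWinding} Let $\phi\colon A\rightarrow R$ be a homomorphism, $\{v_w\}$ a monotone family on $R$, and $\ell>0$. We say that $\phi$ {\it winds to length $\ell$} along $\{v_w\}$, if for some choice of $N$ in (\ref{Weights}) the following holds for all $u\in[0,\ell]^k$. The number $\min_cv_{w(u)}(\phi(f_c))$ is positive and finite, and the minimum is attained at the class modulo $q$ of some $\alpha\in\Z^k$ with $|\alpha_i-u_i|\leq n^2$ for all $i$.\end{definition}

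\begin{proposition}\label{Transgression} Let $\phi_1,\ldots,\phi_l\colon A\rightarrow R$ be homomorphisms, and suppose that $\sum_jm_j\phi_j(\kappa)=0$ in $K_{-n}(R)$, where $m_j\in\Z$ and $m_1\neq0$. Then there is $\ell_0$ with the following property. If $\phi_1$ winds to length $\ell$ along a monotone family $\{v_w\}$, and $v_w(\phi_j(f_c))=\infty$ for all $w$, $c$ and all $j\geq2$, then $\ell\leq\ell_0$.\end{proposition}
\begin{proof} {\it Step 1: a primitive.} For a finite set $S\subseteq R$ containing all $\phi_j(f_c)$, let $\V_S\subseteq\R^S$ be the image of $\V(R)$ under $(|f|)_{f\in S}$. Let $\pi_j\colon\R^S\rightarrow\R^\Lambda$ pick out the coordinates $\phi_j(f_c)$. The compact space $\V(R)$ is the limit of the spaces $\V_S$, and each $\V_S$ is the intersection of its neighbourhoods. By continuity of cohomology (\cite{Sp66} \S6.6) and Prop.\@ \ref{Universal}, there are $S$, an open set $W\supseteq\V_S$ in $\R^S$, and a smooth $k$-form $\eta$ on $W$, such that
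	\begin{equation}\label{Primitive}d\eta=\sum_jm_j\,\pi_j^*\omega.\end{equation}
After shrinking $W$ the coefficients of $\eta$ are bounded. Below, ``const'' stands for numbers that depend only on $n$, $\psi$, $S$, $\eta$, $m_1$.

\smallskip

{\it Step 2: a chain.} Let $\{v_w\}$ and $\ell$ be as in the statement, and $Q:=[0,\ell]^k$. The valuations $\exp(s)\,v_{w(u)}$ define a map $\Phi_0\colon Q\times\R\rightarrow\V_S$. By Lemma \ref{Harnack} each of its coordinates is either constant or has the form
	\begin{equation}\label{Coordinates}y_f(u,s)=\exp\big(-\exp(s+h_f(u))\big).\end{equation}
We convolve the functions $h_f$ with a narrow mollifier, and leave the constant coordinates as they are. This keeps the Lipschitz bounds, and gives a smooth map $\Phi$ of the same form, as close to $\Phi_0$ as we wish in the uniform norm. In particular we can assume that $\Phi$ takes values in $W$. For $j\geq2$ the map $\pi_j\Phi$ is constant.

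Put $g:=\sum_{f\in S}|\partial_sy_f|$, where $y_f$ are now the coordinates of $\Phi$. By (\ref{Coordinates}) each $y_f$ is monotone in $s$ with values in $[0,1]$, and
	\begin{equation}\label{Estimates}|\partial_sy_f|\leq1,\qquad|\partial_{u_i}y_f|\leq2\,|\partial_sy_f|,\qquad\int_\R g(u,s)\,ds\leq|S|.\end{equation}
Moreover $g\rightarrow0$ uniformly on $Q$ as $s\rightarrow\pm\infty$.

\smallskip

{\it Step 3: the curvature on the chain.} We regard $\tau$ and $z_i$ as functions on $\R^S$ by means of $\pi_1$. Consider a point $(u,s)$ with $\tau(\Phi_0)\in[\frac\varepsilon8,\varepsilon]$. By (\ref{AngleBound}) and Def.\@ \ref{DefWinding} we have $|z_i(\Phi_0)|\geq\varepsilon^2/8$, and the angle between $z_i(\Phi_0)$ and $\zeta^{u_i}$ is at most $\frac\pi3+2\pi n^2/q=\frac\pi2$. So $\zeta^{-u_i}z_i(\Phi_0)$ is at distance $\geq\varepsilon^2/8$ from the ray $(-\infty,0]$.

If $\Phi$ is close enough to $\Phi_0$, it follows that $\zeta^{-u_i}z_i(\Phi)$ is at distance $\geq\varepsilon^2/16$ from this ray wherever $\tau(\Phi)\in[\frac\varepsilon4,\frac\varepsilon2]$. On this set let $\vartheta_i\in(-\pi,\pi)$ be its argument. From now on we omit $\Phi^*$ in the notation for forms. We have $d\arg z_i=\frac{2\pi}q\,du_i+d\vartheta_i$. Replacing the factors of $\omega$ one at a time we find
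	\begin{equation}\label{Volume}\pi_1^*\omega=\Big(\frac{2\pi}q\Big)^kd\psi(\tau)\wedge du_1\wedge\ldots\wedge du_k+d\beta,\end{equation}
	\begin{equation*}\beta:=\sum_{i=1}^k(-1)^i\Big(\frac{2\pi}q\Big)^{i-1}\vartheta_i\,d\psi(\tau)\wedge du_1\wedge\ldots\wedge du_{i-1}\wedge d\arg z_{i+1}\wedge\ldots\wedge d\arg z_k.\end{equation*}
The form $\beta$ extends by zero to a smooth form on $Q\times\R$.

\smallskip

{\it Step 4: Stokes' theorem.} For $a>0$ the equations (\ref{Primitive}) and (\ref{Volume}) give
	\begin{equation}\label{Stokes}m_1\Big(\frac{2\pi}q\Big)^k\int_{Q\times[-a,a]}d\psi(\tau)\wedge du_1\wedge\ldots\wedge du_k=\int_{\partial(Q\times[-a,a])}(\eta-m_1\beta).\end{equation}
Since $\min_cv_{w(u)}(\phi_1(f_c))$ is positive and finite, $\tau$ tends to $0$ as $s\rightarrow+\infty$, and to a number $\geq1$ as $s\rightarrow-\infty$, uniformly on $Q$. So for large $a$ the integral on the left is $\pm\ell^k$.

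Each term of $\eta$ and of $\beta$ is a function bounded by a constant, times a product of differentials $dy_f$ and $du_i$ that contains at least one $dy_f$. (For $\eta$ we use here that $k\geq1$.) By (\ref{Estimates}) the coefficients of $\eta-m_1\beta$ are therefore bounded by ${\rm const}\cdot g$. Hence the faces $Q\times\{\pm a\}$ contribute nothing in the limit $a\rightarrow\infty$, while each of the $2k$ other faces contributes at most ${\rm const}\cdot|S|\,\ell^{k-1}$. Thus (\ref{Stokes}) gives $\ell^k\leq{\rm const}\cdot\ell^{k-1}$.\end{proof}

\subsubsection{Solutions that wind far}

It remains to solve the fixed system (\ref{Equations}) with arbitrarily large winding. Let $\mathcal O$ be the localization of $\Q[x_0,\ldots,x_k]$ at the origin, and $\mathfrak m$ its maximal ideal. For an integer $N\geq1$ we put
	\begin{equation*}\Delta_N:=\{\alpha\in\Z_{\geq0}^n\,|\,\alpha_0+\ldots+\alpha_k=N\},\qquad X_\alpha:=\prod_{i=0}^kx_i^{5^{\alpha_i}-1}\in\mathfrak m.\end{equation*}
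The colour of $\alpha$ is the class of $(\alpha_1,\ldots,\alpha_k)$ in $\Lambda$. Let $f_{c,N}$ be the sum of the monomials $X_\alpha$ over all $\alpha\in\Delta_N$ of colour $c$.

\begin{lemma}\label{Solutions} There is a homomorphism $\varphi_N\colon A\rightarrow\mathcal O$ with $\varphi_N(f_c)=f_{c,N}$ and $\varphi_N(a_{c,c',b})\in\mathfrak m$.\end{lemma}
\begin{proof} Let $J\leq\mathcal O$ be generated by all $f_{c,N}$, and $\mathfrak b\leq\mathcal O$ by all $X_\gamma^5$, $\gamma\in\Delta_N$. We claim that
	\begin{equation}\label{Far}X_\alpha X_{\alpha'}\in\mathfrak b,\quad\text{if }|\alpha_i-\alpha'_i|\geq n\text{ for some }i.\end{equation}
Indeed, the numbers $\mu_j:=\max(\alpha_j,\alpha'_j)$ then add up to at least $N+n$. So there is $\gamma\in\Delta_N$ with $\gamma_j\leq\max(\mu_j-1,0)$ for all $j$. Then $5(5^{\gamma_j}-1)\leq5^{\mu_j}-1$, and $X_\gamma^5$ divides $X_\alpha X_{\alpha'}$.

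The hypothesis of (\ref{Far}) holds if $\alpha,\alpha'$ have distant colours, and also if they are distinct and have the same colour. The first case shows that $f_{c,N}f_{c',N}\in\mathfrak b$ for distant $c,c'$. The second shows that $X_\alpha(f_{c,N}-X_\alpha)\in\mathfrak b$ for $\alpha$ of colour $c$, and therefore
	\begin{equation}\label{Nakayama}X_\alpha^5-X_\alpha^2f_{c,N}^3\in X_\alpha\mathfrak b.\end{equation}
Hence $\mathfrak b\subseteq\mathfrak mJ^3+\mathfrak m\mathfrak b$, and Nakayama's lemma gives $\mathfrak b\subseteq\mathfrak mJ^3$. So (\ref{Equations}) can be solved with coefficients in $\mathfrak m$.\end{proof}

\begin{lemma}\label{Minimum} Let $u\in[0,N/n]^k$, and give the variables $x_i$ the weights (\ref{Weights}). If $X_\alpha$ has the least weight among all $\alpha\in\Delta_N$, then $|\alpha_i-u_i|\leq n^2$ for all $i$.\end{lemma}
\begin{proof} The weight of $X_\alpha$ is $\sum_{i=0}^k5^{\alpha_i-u_i}-\sum_{i=0}^k5^{-u_i}$, and only the first sum depends on $\alpha$. The numbers $u_0,\ldots,u_k$ are non-negative and add up to $N$, so there is $\alpha'\in\Delta_N$ with $\alpha'_i\leq\lceil u_i\rceil$ for all $i$. For $\alpha'$ the first sum is at most $5n$. Hence a minimizing $\alpha$ satisfies $\alpha_i-u_i\leq\log_5(5n)\leq n$ for all $i$. As these $n$ differences add up to $0$, each of them is at least $-n^2$.\end{proof}

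%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Negative $K$-theory of smooth functions}\label{SectionMain}

\subsection{The problem of homotopy invariance}

We use one consequence of (\ref{Continuous}) and its complex version (\cite{Ao24a} Thm.\@ A, \cite{CT12}). For a compact Hausdorff space $X$ and any $n\geq0$,
	\begin{equation}\label{ContinuousHomotopy}K_{-n}(C^0(X))\overset\cong\longrightarrow K_{-n}(C^0(X\times[0,1])),\end{equation}
with real or with complex values. {\it The problem is to decide for which $n$ the same holds for smooth functions on compact manifolds.} Along with it come two further questions: whether $K_{-n}(C^\infty(M))$ embeds into $K_{-n}(C^0(M))$, and whether it vanishes for $n>\dim M$.

\subsection{The solution}

Each homomorphism $\varphi_N$ kills $\kappa$, because $\mathcal O$ is regular. We now place all of them on one manifold, so that $N$ grows as we approach an asymptotic manifold.

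\begin{theorem}\label{Main} Let $M$ be a manifold of dimension $d$, let $\X$ be an asymptotic manifold in $M$ given by $U_1\supseteq U_2\supseteq\ldots$, and let $2\leq n\leq d+1$. There is a free abelian subgroup $G\leq K_{-n}(C^\infty(M))$ of rank $2^{\aleph_0}$, such that
\begin{enumerate}[label={(\alph*)}]
\item $G$ maps injectively to $K_{-n}(C^\infty(\X)\otimes_\R\C)$;
\item $G$ maps to zero in $K_{-n}(C^0(M))$;
\item every point outside $\bigcap_N\overline U_N$ has an open neighbourhood on which $G$ restricts to zero.
\end{enumerate}
In particular $K_{-d-1}(C^\infty(M))\neq0$ for every non-empty manifold of dimension $d\geq1$.\end{theorem}
\begin{proof} We pick distinct interior points $p_N\in U_N$. After passing to a subsequence and renumbering, none of them is an accumulation point of the others, and still $p_N\in U_N$. So there are pairwise disjoint closed coordinate balls $D_N\subseteq U_N$ centred at $p_N$. Since $k\leq d$, we can transplant Prop.\@ \ref{Extra} to $D_N$. We obtain a smooth map $\xi^N\colon M\rightarrow\R^n$ supported in $D_N$, and a monotone family $\{v^N_w\}$ on the complex valued germs at $p_N$.

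The generators of $A$ embed $Y(\R)$ in a Euclidean space, as a subset containing $0$. The homomorphism $\varphi_N$ of Lemma \ref{Solutions} takes values in a regular ring $\Q[x_0,\ldots,x_k][g_N^{-1}]$ with $g_N(0)\neq0$. We view it as a smooth map from a neighbourhood of $0\in\R^n$ to $Y(\R)$, which sends $0$ to $0$. For small $r_N>0$ we have the smooth map
	\begin{equation*}F_N\colon M\times[0,1]\longrightarrow Y(\R),\qquad F_N(p,\lambda):=\varphi_N\big(\lambda\,r_N\,\xi^N(p)\big).\end{equation*}
It vanishes outside $D_N\times[0,1]$, and it tends to $0$ with all derivatives as $r_N\rightarrow0$. We fix an increasing sequence of seminorms defining the Fr\'echet topology on smooth functions on $M\times[0,1]$. Then we choose $r_N$ so that both the $N$-th seminorm and the supremum norm of each coordinate of $F_N$ are at most $2^{-N}$.

For every $P\subseteq\mathbb N$ the sum $F_P:=\sum_{N\in P}F_N$ is smooth. It takes values in $Y(\R)$, since at each point at most one term is non-zero. Its restriction to $\lambda=1$ is a homomorphism $\phi_P\colon A\rightarrow C^\infty(M)$, and we put $\kappa_P:=\phi_P(\kappa)$. We choose a family of $2^{\aleph_0}$ infinite subsets of $\mathbb N$ with finite pairwise intersections, and let $G$ be generated by the corresponding classes $\kappa_P$.

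\smallskip

We prove (a) and the freeness of $G$ together. Suppose that $\sum_{j=1}^lm_j\kappa_{P_j}$ vanishes over $C^\infty(\X)\otimes\C$, where $P_j$ are distinct members of the family and $m_1\neq0$. Then it vanishes over $R:=C^\infty(U_{N_0})\otimes\C$ for some $N_0$. There are arbitrarily large $N\geq N_0$ that belong to $P_1$ and to no other $P_j$. For such $N$ we consider $\{v_w^N\}$ as a monotone family on $R$. Near $p_N$ we have
	\begin{equation*}\phi_{P_1}(f_c)=f_{c,N}(r_N\xi^N),\qquad\phi_{P_j}(f_c)=0\ \text{ for }j\geq2.\end{equation*}
By (\ref{Monomial}) the number $v^N_w(\phi_{P_1}(f_c))$ is the least weight of a monomial $X_\alpha$ with $\alpha\in\Delta_N$ of colour $c$. So by Lemma \ref{Minimum} the homomorphism $\phi_{P_1}$ winds to length $N/n$. For large $N$ this contradicts Prop.\@ \ref{Transgression}.

To prove (b) we note that $F_P$ extends continuously by $0$ to $M^+\times[0,1]$, where $M^+$ is the one-point compactification. By (\ref{ContinuousHomotopy}) the images of $\kappa$ in $K_{-n}(C^0(M^+))$ at $\lambda=1$ and at $\lambda=0$ are equal. The latter factors through $K_{-n}(\Z)=0$.

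A point as in (c) has a neighbourhood that meets at most one of the balls $D_N$. On this neighbourhood each $\phi_P$ factors through $\Z$ or through $\Q[x_0,\ldots,x_k][g_N^{-1}]$, and these rings are regular.\end{proof}

\begin{remark} The rank is the largest possible, since $C^\infty(M)$ has cardinality $2^{\aleph_0}$. By (a) the groups $K_{-2},\ldots,K_{-d-1}$ have this rank for all the rings in Example \ref{Examples}, with real or complex values. This includes the local ring of smooth germs at $0\in\R^d$.\end{remark}

\begin{theorem}\label{Homotopy} Let $n\geq0$. With either real or complex values, the map
	\begin{equation}\label{SmoothHomotopy}K_{-n}(C^\infty(M))\longrightarrow K_{-n}(C^\infty(M\times[0,1]))\end{equation}
is an isomorphism for all compact manifolds $M$, if and only if $n\leq1$. It is not surjective for any non-empty manifold $M$ with $2\leq n\leq\dim M+2$.\end{theorem}
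\begin{proof} Restriction to $M\times\{0\}$ is a left inverse of (\ref{SmoothHomotopy}), so (\ref{SmoothHomotopy}) is surjective exactly when this restriction is injective. For $n\leq1$ and compact manifolds, $K_{-n}$ of smooth functions embeds into $K_{-n}$ of continuous functions (Prop.\@ \ref{MinusOne}). Hence injectivity follows from (\ref{ContinuousHomotopy}).

For $2\leq n\leq\dim M+2$ we apply Thm.\@ \ref{Main} to $M\times[0,1]$, with all $U_N$ equal to $M\times(0,1)$. The maps $F_P$ in its proof vanish outside $U_1$. So the non-zero classes $\kappa_P$ restrict to zero on $M\times\{0\}$.\end{proof}

\subsection{Projective modules and Witt vectors}

The case of an interval can be stated without $K$-theory.

\begin{theorem}\label{Modules} Let $R$ be the ring of real or of complex valued smooth functions on $[0,1]$. There is a finitely generated projective $R[T_1^{\pm1},T_2^{\pm1}]$-module $P$, such that $P^{\oplus m}$ is not stably free for any $m\geq1$.\end{theorem}
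\begin{proof} By Bass's fundamental theorem, $K_0(R)\oplus K_{-2}(R)$ is a direct summand of the group $K_0(R[T_1^{\pm1},T_2^{\pm1}])$, and the free modules lie in $K_0(R)$. By Thm.\@ \ref{Main} the quotient of this group by the free modules is not a torsion group. Hence one of its generators $[P]$ has infinite order.\end{proof}

Such a module is the image of an idempotent matrix of Laurent polynomials, whose coefficients are smooth functions of one variable. It becomes free once continuous coefficients are allowed (\cite{CT12}, and \cite{Ao24a} in the real case).

\smallskip

Proposition \ref{Transgression} does not refer to smooth functions, and we give one application elsewhere. Let $V$ be the valuation ring of an algebraically closed field of characteristic $p$, complete for a non-trivial real valuation $\nu$. Let $A_{\rm inf}:=W(V)$ be its ring of Witt vectors.

\begin{proposition} The group $K_{-2}(A_{\rm inf})$ contains an element of infinite order.\end{proposition}
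\begin{proof} We take $n=2$ and choose $\varpi_a\in V$, $a\geq0$, with $\varpi_{a+1}^5=\varpi_a$ and, after rescaling $\nu$, with $\nu(\varpi_0)=1$. The ring $A_{\rm inf}$ is complete and separated with respect to $p$ and to $\mathfrak n:=(p,[\varpi_0])$. The formula
	\begin{equation*}v_w\Big(\sum_m[b_m]p^m\Big):=\inf_m\big(w_0\nu(b_m)+w_1m\big)\end{equation*}
defines valuations (\cite{FF18} \S1.4), and they form a monotone family. We put $X_a:=[\varpi_a]p^{5^a-1}$ and $\phi(f_c):=\sum_{a\equiv c}X_a$. Let $J$ be the ideal generated by all $\phi(f_c)$, and $\mathfrak b$ the ideal of all infinite sums $\sum_ar_aX_a^5$ with $r_a\in A_{\rm inf}$.

The product of $X_a$ and any sum of elements $X_{a'}$ with distinct $a'\geq a+2$ is divisible by $X_{a+1}^5$. As in Lemma \ref{Solutions} it follows that $\phi(f_c)\phi(f_{c'})\in\mathfrak b$ for distant $c,c'$, and that the analogue of (\ref{Nakayama}) holds. We have $X_0=[\varpi_0]$, while the other $X_a$ are divisible by $p$ and tend to $0$ $p$-adically. So summation over $a$ gives $\mathfrak b\subseteq J^3+\mathfrak n\mathfrak b$. Iterating this and using completeness, we get $\mathfrak b\subseteq J^3$, because $J^3$ is finitely generated. Thus $\phi$ extends to a homomorphism $A\rightarrow A_{\rm inf}$.

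With $N=0$ in (\ref{Weights}) we have $v_{w(u)}(X_a)=5^{u-a}+5^{a-u}-5^{-u}$, and $v_{w(u)}(\phi(f_c))$ is the least of these numbers over $a\equiv c$. For $u\geq0$ the overall minimum is attained at an integer nearest to $u$. So $\phi$ winds to every length, and $\phi(\kappa)$ has infinite order by Prop.\@ \ref{Transgression}.\end{proof}

We have not computed the groups $K_{-n}(C^\infty(M))$, and two questions about them are left open. One is whether they vanish for $n>\dim M+1$, so that the extra coordinate is the only correction to Weibel's bound. The other is whether $C^\infty(M)$ is $K$-regular, as $C^0(M)$ is for compact $M$. In particular Thm.\@ \ref{Modules} says nothing about ordinary polynomial rings.

\appendix

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The groups $K_0$ and $K_{-1}$}

In the two highest non-positive degrees smoothing does work. The lemma below is the injectivity half of the usual density theorem. The treatment of $K_{-1}$ adapts Aoki's argument for Banach rings \cite{Ao24b}, which follows Drinfeld \cite{Dr06}.

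\begin{lemma}\label{Density} Let $\pi\colon B\rightarrow B'$ be a homomorphism from a unital ring to a Banach algebra, with dense image. Suppose that a square matrix over $B$ is invertible whenever its image is close enough to the identity. Then $K_0(\pi)$ is injective.\end{lemma}
\begin{proof} If $\pi(a)$ is invertible, there is a matrix $b$ with $\pi(ab)$ and $\pi(ba)$ close to the identity, so $a$ is invertible. Now let $e,e'$ be idempotent matrices with $u\,\pi(e)=\pi(e')\,u$ for an invertible $u$. We approximate $u$ by $\pi(a)$ and put $a':=e'ae+(1-e')a(1-e)$. Then $\pi(a')$ is close to $u$, so $a'$ is invertible, and $a'e=e'a'$. Since equality in $K_0$ means conjugacy after stabilization, the lemma follows.\end{proof}

\begin{proposition}\label{MinusOne} For a compact manifold $M$ and $n=0,1$ the map $K_{-n}(C^\infty(M))\rightarrow K_{-n}(C^0(M))$ is injective, with real or complex values.\end{proposition}
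\begin{proof} For $n=0$ this is Lemma \ref{Density}. For $r=0,\infty$ let $\Gamma^r$ be the ring of $C^r$-maps from $M$ to the Banach algebra of bounded operators on $\ell^2$. Let $e$ be a constant projection of rank one and $J^r:=\Gamma^re\Gamma^r$. Then $e\Gamma^re=C^r(M)$.

The operation $T\mapsto T\oplus T\oplus\ldots$ makes $\Gamma^r$ an infinite sum ring, so $K(\Gamma^r)=0$ (\cite{Wa72}). The thick subcategory of perfect $\Gamma^r$-modules generated by $\Gamma^re$ is equivalent to the perfect modules over $C^r(M)$. The quotient is generated by the image of $\Gamma^r$, whose endomorphism ring is the cone of $\Gamma^re\otimes^L_{C^r(M)}e\Gamma^r\rightarrow\Gamma^r$. This ring is connective with $\pi_0=\Gamma^r/J^r$, so it has the same $K_0$ as $\Gamma^r/J^r$. The localization sequence now gives isomorphisms
	\begin{equation*}K_0(\Gamma^r/J^r)\cong K_{-1}(C^r(M)),\end{equation*}
compatible with the inclusion of smooth functions into continuous ones.

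It is therefore enough to show that Lemma \ref{Density} applies to the composite
	\begin{equation*}\Gamma^\infty/J^\infty\longrightarrow\Gamma^0/J^0\longrightarrow\Gamma^0/\overline{J^0}.\end{equation*}
The ring $\Gamma^\infty$ is dense in $\Gamma^0$, and hence $J^\infty$ is dense in $\overline{J^0}$. So a matrix over $\Gamma^\infty/J^\infty$, whose image is at distance $<1$ from the identity in the quotient norm, has a smooth representative at uniform distance $<1$ from the identity. The pointwise inverse of this representative is smooth.\end{proof}

\end{document}
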